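\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Se}{\mathsf{S}}
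\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nonexistence of a crepant categorical resolution]
{Nonexistence of a strongly crepant categorical resolution of some moduli spaces of sheaves on an abelian or K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an abelian or K3 surface with an arbitrary polarization. We show that for $n\ge2$ the moduli space of semistable sheaves on $S$ of rank $2$ with $c_1=0$ and $c_2=2n$ has no strongly crepant categorical resolution. The resolving category may be any smooth dg category, geometric or not. The same holds for every Mukai vector $2w$ such that $w^2\ge4$ and $w$ is the Mukai vector of a stable sheaf. The bound on $w^2$ is optimal.
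\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a complex projective abelian or K3 surface with an ample divisor $H$, and let $M_H(v)$ be the moduli space of $H$-semistable sheaves with Mukai vector $v$. Its stable locus $M^s_H(v)$ is smooth and symplectic \cite{Mu}. Suppose for the moment that $H$ is generic and that $v=mv_0$, where $m\ge2$ and $v_0$ is primitive of positive rank with $v_0^2\ge2$. Then the existence of a crepant resolution is well understood.
\begin{enumerate}
\item If $(m,v_0^2)=(2,2)$, there is a symplectic resolution \cite{OG1,OG2,LS}.
\item Choy and Kiem \cite{CK} showed that there is no crepant resolution when $S$ is abelian and $v=(2,0,-2n)$ with $n\ge2$.
\item Kaledin, Lehn and Sorger \cite{KLS} showed that there is none whenever $(m,v_0^2)\ne(2,2)$, because $M_H(v)$ is then locally factorial and terminal.
\end{enumerate}

Such arguments say nothing about crepant resolutions in the categorical sense of Kuznetsov \cite{Ku}. For instance $\cc^4/\pm1$ is $\qq$-factorial and terminal, and yet it is resolved crepantly by the category of equivariant sheaves on $\cc^4$. We use the dg form of the definition in \cite[\S2.2]{VdB}.

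\begin{definition}\label{def}
A \emph{categorical resolution} of a quasi-projective scheme $Y$ is a $\Perf(Y)$-linear dg category $\cD$, smooth over $\cc$, together with an object $O$, such that all the complexes $\cHom_Y(E,E')$ are bounded and coherent and $\cHom_Y(O,O)=\cO_Y$. We write $\pi^*=-\otimes O:\Perf(Y)\to\cD$. The resolution is \emph{strongly crepant} if there is an isomorphism of $\Perf(Y)$-linear bifunctors
\[ R\cHom(\cHom_Y(E,E'),\cO_Y)\cong\cHom_Y(E',E). \]
\end{definition}

A crepant resolution gives an example. So does a noncommutative crepant resolution defined by a module with a free summand \cite{VdB}. We do not assume that $\cD$ embeds in the derived category of a variety, or that $\pi^*$ is generically an equivalence. Strongly crepant categorical resolutions need not be unique \cite{HS}.

P\u adurariu and Toda \cite{PT} asked for a categorical version of a crepant resolution of $M_H(v)$. For K3 surfaces they constructed one which is twisted by a Brauer class. It is natural to ask whether the twist is necessary.

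\begin{question}\label{quest}
Does $M_H(v)$ have a strongly crepant categorical resolution when $(m,v_0^2)\ne(2,2)$?
\end{question}

We show that the answer is negative for all even $m$. No assumption on the polarization is needed.

\begin{theorem}\label{main}
Let $H$ be any ample divisor on $S$, and let $w$ be the Mukai vector of an $H$-stable sheaf. If $w^2\ge4$, then $M_H(2w)$ has no strongly crepant categorical resolution. More precisely, if $E_1,E_2$ are distinct points of one connected component of $M_H^s(w)$, then no Zariski neighborhood of $[E_1\oplus E_2]$ has one.
\end{theorem}

The spaces of \cite{CK} correspond to $w=(1,0,-n)$, for which ideal sheaves are stable with respect to every $H$. By (1) above, the bound $w^2\ge4$ is optimal.

\begin{corollary}\label{cor}
Let $v=mv_0$ be as above, with $m$ even and $H$ generic. Then $M_H(v)$ has a strongly crepant categorical resolution if and only if it has a symplectic resolution, that is, if and only if $(m,v_0^2)=(2,2)$.
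\end{corollary}

This answers Question \ref{quest} whenever the rank is a power of two. We do not settle the case of odd $m$; see Remark \ref{odd}.

An \emph{\'etale} neighborhood of $[E_1\oplus E_2]$ does have a crepant resolution, and the obstruction comes from monodromy. Let $F$ be a Fano manifold of dimension $d-1\ge1$ with $\omega_F\cong\cO_F(-a)$, where $\cO_F(1)$ is ample and $Q=\bigoplus_{k\ge0}H^0(\cO_F(k))$ is generated in degree one. Let $X=\Spec Q$ be the cone over $F$, with vertex $o$. It is normal and Gorenstein. We deduce Theorem \ref{main} from the following.

\begin{proposition}\label{test}
Let $\Sigma$ be a smooth irreducible closed subvariety of a variety $Y$. Suppose that along $\Sigma$ the pair $(Y,\Sigma)$ is \'etale locally isomorphic to $(X\times\aff^r,o\times\aff^r)$. Let $\gamma$ be a monodromy operator on $H^*(F,\qq)$ of the $F$-bundle over $\Sigma$ given by the projectivized normal cone. If $Y$ has a strongly crepant categorical resolution, then $a$ divides the Lefschetz number
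\[ L(\gamma)=\sum_i(-1)^i\tr(\gamma\,|\,H^i(F,\qq)). \]
\end{proposition}

The number $L(1)/a$ is the stringy Euler number of $X$. So this is an equivariant and categorical counterpart of the use of stringy invariants in \cite{CK}. That noncommutative crepant resolutions should compute stringy Euler numbers was proposed in \cite[Conjecture 5.12]{VdB} and \cite{DD}.

Section \ref{prelim} contains preliminaries. In section \ref{serre} we prove a rigidity theorem for the determinant of the Serre functor. It is modeled on the $1/12$-relation of topological field theory (see \cite{LSh}), but the proof is algebraic. In section \ref{local} we lift vector fields to a strongly crepant categorical resolution by means of the cyclotomic Frobenius. The use of Frobenius follows Kaledin \cite{Ka} and Mathew \cite{Ma}; compare also Kawakami's extension of forms by the Cartier operator \cite{Kaw}. Proposition \ref{test} and Theorem \ref{main} are proved in section \ref{final}.

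\section{Some properties of Hochschild homology and linear categories}\label{prelim}

A category is a small dg category up to Morita equivalence, over $\cc$ unless stated otherwise. Group actions are homotopy coherent, $\Hom$ and $\otimes$ are derived, and traces and determinants of complexes are the alternating ones.

For an endofunctor $T$ of $\cC$, let $C^*(\cC,T)$ and $C_*(\cC,T)$ be the Hochschild cochain and chain complexes with coefficients in $\Hom(-,T-)$. We omit $T$ when $T=1$. We write $\chi(\cC)$ for the Euler characteristic of $HH_*(\cC)$ and $B$ for the Connes operator. Put $\cc[\epsilon]=\cc[t]/(t^2)$. A \emph{first order automorphism} of $\cC$ is an autoequivalence $g$ of $\cC[\epsilon]$ which is identified with the identity modulo $\epsilon$. These are classified by $HH^1(\cC)$. We need the following facts.

\begin{enumerate}
\item[(H1)] The graded commutative ring $HH^*(\cC)$ acts on $HH_*(\cC)$ by $\iota_\alpha x=\alpha x$. The operators $L_\alpha=[B,\iota_\alpha]$ satisfy $[L_\alpha,\iota_\beta]=\pm\iota_{[\alpha,\beta]}$. A first order automorphism of class $\xi$ acts by $1+\epsilon L_\xi$. See \cite{TT}.
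\item[(H2)] If $\cC$ is smooth and proper, then $B=0$ on $HH_*(\cC)$ \cite{Ka,Ma}.
\item[(H3)] An autoequivalence $T$ acts trivially on $HH_*(\cC,T)$, by rotation of Hochschild chains.
\item[(H4)] Let a finite abelian group $G$ act on a smooth and proper category $\cC$. Then $\cC^G$ is smooth and proper, and $HH_*(\cC^G)=\bigoplus_{s\in G}HH_*(\cC,s)^G$ (see \cite{No}). The function $(s,t)\mapsto\tr(t\,|\,HH_*(\cC,s))$ is invariant under $SL_2(\zz)$ \cite{BN,CP}.
\end{enumerate}
The group $SL_2(\zz)$ is transitive on the pairs which generate a given cyclic group. Hence for cyclic $G$ we have
\begin{equation}\label{orb}
|G|\,\chi(\cC^G)=\sum_{G'\subset G}n(G')\tr(s_{G'}\,|\,HH_*(\cC)),
\end{equation}
where $s_{G'}$ is any generator of the subgroup $G'$, and $n(G')>0$ is the number of pairs generating $G'$.

Let $\cD$ be linear over a variety $Y$. We write $\cD_{Y'}$ for its base change to $Y'$, and $\cD\langle b\rangle$ for the subcategory of objects supported at a closed point $b$. Linear categories with a generator can be glued in the \'etale topology: their ind-completions satisfy descent, and the glued category has a compact generator \cite[Theorem 0.2]{To2}. Smoothness of $\cD$ is \'etale local on $Y$. Indeed, compactness of the diagonal bimodule is \'etale local on $Y\times Y$, and this bimodule is supported on the diagonal.

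If $\cD$ is smooth with bounded coherent $\cHom$'s, then $C^*(\cD)$ and $C_*(\cD)$ are the global sections of bounded coherent complexes on $Y$ which commute with \'etale base change. By the localization theorem \cite{Ke}, the Hochschild chain complex of $\cD\langle b\rangle$ is the local cohomology complex $R\Gamma_bC_*(\cD)$. The last statement does not need smoothness.

In the next two lemmas, $Y=\Spec T$ is a normal Gorenstein variety of dimension $N$ with trivial $\omega_Y$ and smooth locus $U$, and $\cD=\Perf(A)$ is a strongly crepant categorical resolution of $Y$.

\begin{lemma}\label{cy}
(1) $\cD_U=\Perf(U)\times\cD'$ for some category $\cD'$.

(2) There is a class $\Omega_\cD\in HH_N(\cD)$ such that $\alpha\mapsto\alpha\Omega_\cD$ is a quasi-isomorphism $C^*(\cD)[N]\to C_*(\cD)$.

(3) Let $\langle\ ,\ \rangle$ be the pairing on Hochschild homology induced by the functor $\Hom:\cD^{op}\otimes\cD\langle b\rangle\to\Perf(\cc)$. If $0\ne y\in HH_*(\cD\langle b\rangle)$, then $\langle\beta,y\rangle\ne0$ for some $\beta$.
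\end{lemma}

\begin{proof}
(1) Over $U$ the fully faithful functor $\pi^*$ has the right adjoint $\cHom(O,-)$. By crepancy, the left and right orthogonals of its image coincide.

(2) Put $\omega=\omega_Y[N]$, $D=\Hom_T(A,\omega)$ and $A^!=\Hom_{A^e}(A,A^e)$. By smoothness, adjunction and Grothendieck duality,
\[
A^!\otimes_AD=\Hom_{A^e}(A,A\otimes D)=\Hom_{A\otimes T}(A,A\otimes\omega)=\Hom_{T\otimes T}(T,A\otimes\omega)=A.
\]
Crepancy gives $D\cong A[N]$. So $A^![N]\cong A$, and this isomorphism is the required class.

(3) By (2) and the nondegeneracy part of \cite[Theorem 3.1]{BD}, the functional $\langle\Omega_\cD,-\rangle$ identifies the diagonal bimodule of $\cD\langle b\rangle$ with a shift of its linear dual. So $\langle\Omega_\cD,\alpha y\rangle\ne0$ for some $\alpha\in HH^*(\cD\langle b\rangle)$. The complex $C^*(\cD\langle b\rangle)=\Hom_{A^e}(R\Gamma_bA,R\Gamma_bA)$ is the completion of $C^*(\cD)$ at $b$. As $y$ is killed by a power of $\fm_b$, we may take $\alpha\in HH^*(\cD)$. Then $\langle\alpha\Omega_\cD,y\rangle=\pm\langle\Omega_\cD,\alpha y\rangle\ne0$.
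\end{proof}

A category is \emph{of finite type} if functors out of it commute with filtered colimits of the target. Such a category is smooth \cite{TV}, and it descends to a category of finite type over a finitely generated subring of $\cc$ \cite{To1}.

\begin{lemma}\label{spread}
The category $\cD$ is of finite type. It has a model of finite type over a finitely generated ring $\Lambda\subset\cc$ whose Hochschild homology over $\Lambda$ vanishes in all sufficiently negative degrees.
\end{lemma}

\begin{proof}
Choose a surjection $P\to T$ from a polynomial ring. Then $A$ is perfect over $P$. Since $A$ is smooth, functors $\cD\to\cE$ form the full subcategory of $\cD^{op}\otimes\cE$ consisting of the $A$-modules whose underlying object of $\operatorname{Ind}\cE$ is compact. Let $\cE=\varinjlim\cE_i$. Such a module comes from some $\cD^{op}\otimes\cE_i$, and its restriction to $P$ lies in $\Perf(P)\otimes\cE_i$. As $\Perf(P)$ is of finite type, this restriction becomes a functor $\Perf(P)\to\cE_j$ for large $j$. So the underlying object becomes compact in $\operatorname{Ind}\cE_j$. This proves the first assertion.

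Now descend $A$, the map $P\to A$ and the restriction functor $\cD\to\Perf(P)$ to some $\Lambda$. The kernel of the descended functor and $A_\Lambda$ are perfect $A_\Lambda\otimes P_\Lambda$-modules which become isomorphic over $\cc$. They are therefore isomorphic after enlarging $\Lambda$. Thus $A_\Lambda$ is perfect over $P_\Lambda$, and in particular bounded. By smoothness, $C_*(A_\Lambda/\Lambda)$ is obtained from the complex $A_\Lambda$ by finitely many shifts, cones and retracts.
\end{proof}

\section{The determinant of the Serre functor}\label{serre}

In this section $\cC$ is smooth and proper, with Serre functor $\Se$, and $g$ is a first order automorphism of class $\xi$.

An autoequivalence $T$ of $\cC$ is \emph{$g$-equivariant} if it is given with an isomorphism $Tg\cong gT$ which is the identity modulo $\epsilon$. Then $T$ acts on the perfect $\cc[\epsilon]$-complex $C_*(\cC[\epsilon],g)$. Write its determinant as $c\,(1+\epsilon\,\delta(T))$ with $c\in\cc^*$. The number $\delta(T)$ has the following properties.
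\begin{enumerate}
\item[(D1)] $\delta(T_1T_2)=\delta(T_1)+\delta(T_2)$ and $\delta(T[1])=\delta(T)$.
\item[(D2)] Multiplying the equivariant structure by $1+\epsilon f$, with $f\in HH^0(\cC)$, adds $\tr(\iota_f)$ to $\delta(T)$. If $f-\lambda$ is nilpotent for some $\lambda\in\cc$, this trace is $\lambda\chi(\cC)$.
\item[(D3)] Let $\Phi:\cC\to\cF$ be a functor of smooth and proper categories which commutes with given first order automorphisms, and let $\Phi'$ be its right adjoint. If $T=\operatorname{Cone}(1\to\Phi'\Phi)[-1]$ and $T'=\operatorname{Cone}(\Phi\Phi'\to1)$ are equivalences, then $\delta(T)=\delta(T')$.
\end{enumerate}
The first two are clear. In the third, $T$ and $T'$ act as $1-\Phi'\Phi$ and $1-\Phi\Phi'$ by additivity of Hochschild homology, and these operators have the same determinant.

The Serre functor commutes canonically with every autoequivalence, so it is $g$-equivariant. Only (D1)--(D3) and the next theorem are used later.

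\begin{theorem}\label{rigid}
$\delta(\Se)=0$.
\end{theorem}

For a $\cc^*$-action with isolated fixed points on a projective manifold, this corresponds to the classical fact that the sum of all weights at all fixed points is zero.

For the proof put $\cE=\cC\otimes\cC$ and
\[ \Psi(x\boxtimes y)=y\boxtimes\Se x. \]
Then $\Psi^2=\Se\boxtimes\Se$ is the Serre functor of $\cE$. Let $\int:C_*(\cC,\Se)\to\cc$ be the Serre trace, and use the same symbol for $\cE$. We have a natural transformation
\[ R:1\to\Psi,\qquad R_{x\boxtimes y}=\sum e_i\otimes e^i\in\Hom(x,y)\otimes\Hom(y,\Se x), \]
where $e_i,e^i$ are dual bases for Serre duality. Here and below, formulas with dual bases stand for composites of evaluation and coevaluation maps of perfect complexes, with Koszul signs suppressed. They define maps of bimodules, equivariant for any group acting on $\cC$.

For an endofunctor $M$ define
\[ \rho:C_*(\cC,M)\to C^*(\cC,M\Se),\qquad (q:y\to My)\mapsto\sum M(e^i)\,q\,e_i. \]
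If $M=\Hom(u,-)\otimes u'$, then $\rho$ is the Yoneda isomorphism. By d\'evissage it is a quasi-isomorphism for all $M$. Put $\eta_\cC=\rho^{-1}(1)\in HH_0(\cC,\Se^{-1})$. By naturality in $M$ we have $\rho^{-1}(\alpha)=\alpha\eta_\cC$. Put
\[ \eta=\eta_\cC\otimes\eta_\cC\in HH_0(\cE,\Psi^{-2}). \]
This is the corresponding class for $\cE$, so multiplication into $\eta$ identifies $C^*(\cE,\Psi^n)$ with $C_*(\cE,\Psi^{n-2})$.

\begin{lemma}\label{trace}
(1) $HH^*(\cE,\Psi)=HH^*(\cE)\,R$, and $\Psi$ fixes the classes $R$ and $\eta$.

(2) Let $V=C_*(\cC)$. Then
\[ \int(\alpha\otimes\beta)R^4\eta=\tr(\iota_{\alpha\beta}\,|\,V) \]
as maps $C^*(\cC)\otimes C^*(\cC)\to\cc$, equivariantly for any group acting on $\cC$.
\end{lemma}

\begin{proof}
(1) By Serre duality, $C^*(\cE,\Psi)$ is the endomorphism complex of the bimodule $\Hom_\cC(-,-)$, which is $C^*(\cC)$. Under this identification $(\alpha\otimes\beta)R$ corresponds to $\alpha\beta$.

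On $HH_*(\cC,\Se^{-1})^{\otimes2}$ the functor $\Psi$ acts by $\Se\otimes1$ followed by the flip. So it fixes $\eta$, by (H3). It also fixes $R\eta\in HH_0(\cE,\Psi^{-1})$ by (H3), and hence it fixes $R$.

(2) We have $R^2_{x\boxtimes y}=\sum f_je_i\otimes f^je^i$, where $f_j\in\Hom(y,\Se x)$ and $f^j\in\Hom(\Se x,\Se y)$ are dual bases. Contracting the second factor with a morphism $q$ gives
\[ \sum_{i,j}f_je_i\int f^je^iq=\sum_ie^iqe_i. \]
This is the zigzag identity, and it is natural in the source and target of $q$. Hence, as an element of $C^*(\cC,\Se)^{\otimes2}=V^*\otimes V^*$, the class $R^2$ is the perfect pairing $(p,q)\mapsto\rho(q)(p)$. Equivalently, $\int R^2(p\otimes q)=\rho(q)(p)$.

In dual bases $q_k,q_k^*$ of $V,V^*$ we get $R^2=\sum\rho(q_k)\otimes q_k^*$ and $R^2\eta=\sum q_k\otimes\rho^{-1}(q_k^*)$. Therefore
\[ \int R^2(\alpha\otimes1)R^2\eta=\sum q_k^*(\alpha q_k)=\tr(\iota_\alpha). \]
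Since $(\alpha\otimes\beta)R=(\alpha\beta\otimes1)R$, the formula follows. All the identifications used are natural in $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Put $\zeta=\xi\otimes1+1\otimes\xi\in HH^1(\cE)$. Since $\xi^2=0$, every multiple of $\xi$ acts on $HH_*(\cC)$ with trace zero. The pairing between $HH^*(\cE)$ and $HH_*(\cE,\Psi^2)$ given by $\int$ is perfect, so Lemma \ref{trace} gives
\begin{equation}\label{zero}
\zeta R^4\eta=0.
\end{equation}
We shall refine this to an equivariant identity.

Let $\cW$ be the orbit category of $\cE$, with morphism complexes $\bigoplus_{n\in\zz}\Hom(x,\Psi^ny)$. As for any crossed product (see \cite{GJ}), the part of weight $n$ of its Hochschild homology is
\[ HH_k(\cW)_n=H_k(\zz,C_*(\cE,\Psi^n))=H^{1-k}(\zz,C_*(\cE,\Psi^n)), \]
where $\zz$ acts through $\Psi$. The ring $\bigoplus_nH^*(\zz,C^*(\cE,\Psi^n))$ maps to $HH^*(\cW)$, compatibly with the actions on these groups. We have exact sequences
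\[ HH_k(\cE,\Psi^n)\xrightarrow{1-\Psi}HH_k(\cE,\Psi^n)\xrightarrow{\ j\ }HH_k(\cW)_n\xrightarrow{\ \partial\ }HH_{k-1}(\cE,\Psi^n)^\Psi\to0. \]
The grading derivation $e\in HH^1(\cW)$ comes from the generator of $H^1(\zz,\cc)$. So $\iota_e=j\partial$ for a suitable sign of $\partial$, and $L_e=n$ in weight $n$. For $n\ne0$ the action of $\Psi$ has finite order by (H3), so $j$ is injective on invariants. From $[B,\iota_e]=L_e$ we deduce
\begin{equation}\label{rot}
\partial Bj(x)=nx\qquad\text{for }x\in HH_*(\cE,\Psi^n)^\Psi,\ n\ne0.
\end{equation}

By Lemma \ref{trace}(1), $R$ has a lift $\tilde R\in H^0(\zz,C^*(\cE,\Psi))$. By (H1), the third iterated commutator of $B$ with $\iota_{\tilde R}$ vanishes. Since $(s-t)^3(s+3t)=s^4-6s^2t^2+8st^3-3t^4$, it follows that
\begin{equation}\label{quartic}
B\tilde R^4-6\tilde R^2B\tilde R^2+8\tilde R^3B\tilde R-3\tilde R^4B=0
\end{equation}
as operators on $HH_*(\cW)$. We apply this to $j(\eta)$.

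Put $\tilde\eta=-\frac12Bj(\eta)$. By \eqref{rot} we have $\partial\tilde\eta=\eta$, and $Bj(R\eta)+\tilde R\tilde\eta$ lies in the image of $j$. In weight zero $j$ is induced by the functor $\cE\to\cW$, so $Bj(R^2\eta)=0$ by (H2). Thus \eqref{quartic} and Lemma \ref{trace}(1) give
\begin{equation}\label{key}
Bj(R^4\eta)=2\tilde R^4\tilde\eta+j(yR^4\eta)\qquad\text{for some }y\in HH^{-1}(\cE).
\end{equation}

The automorphism $g\otimes g$ commutes with $\Psi$, so it defines a lift $\tilde\zeta\in H^1(\zz,C^*(\cE))$ of $\zeta$. By naturality it fixes $R$ and $\eta$. Hence $L_{\tilde\zeta}\,j(R^4\eta)=0$. Also $\iota_{\tilde\zeta}\,j(R^4\eta)=0$ by \eqref{zero}. So $\iota_{\tilde\zeta}$ kills the left side of \eqref{key}. It kills the last term by \eqref{zero}. Therefore
\begin{equation}\label{eqzero}
\tilde\zeta\tilde R^4\tilde\eta=0\qquad\text{in }H^1(\zz,C_*(\cE,\Psi^2)).
\end{equation}

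Restrict this identity to the subgroup $2\zz$, which is generated by $\Se\boxtimes\Se$. Its action on all our complexes is the one induced by naturality from the action of $\Se$ on $\cC$. Indeed, the canonical commutation isomorphism of $\Se$ with itself is characterized by preserving $\int$, and so it is the identity by (H3).

By \eqref{zero} and Lemma \ref{trace}(1), the restriction of the left side of \eqref{eqzero} does not depend on the lifts of $R$ and $\eta$ to the cohomology of $2\zz$. So we may use the lifts given by naturality. The restriction of $\tilde\zeta$ is $\tilde\xi\otimes1+1\otimes\tilde\xi$, where $\tilde\xi\in H^1(\zz,C^*(\cC))$ is the class of $g$ together with its commutation with $\Se$. The equivariant form of Lemma \ref{trace}(2) now gives
\[ 2\tr(\iota_{\tilde\xi})=0\qquad\text{in }H^1(\zz,\cc)=\cc. \]
Finally, $\iota_{\tilde\xi}\in\Ext^1_{\cc[\zz]}(V,V)$ is the class of the deformation $C_*(\cC[\epsilon],g)$ of $V$, as a complex with the automorphism $\Se$. Its trace is the class of the induced deformation of $\det V$, which is $\pm\delta(\Se)$.
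\end{proof}

\section{A categorical resolution along the singular locus}\label{local}

We return to the cone $X=\Spec Q$. Let $\theta$ be its Euler vector field. The sheaf $\omega_X$ is generated by a form $\Omega$ of weight $a>0$. We give the coordinates $t_1,\dots,t_r$ of $\aff^r$ weight zero.

In the next two statements $Y$ is an affine variety, \'etale over $X\times\aff^r$. The preimage $\Sigma$ of $o\times\aff^r$ is assumed irreducible, $U=Y-\Sigma$, and $\cD$ is a strongly crepant categorical resolution of $Y$. For a closed point $b\in\Sigma$, the category $\cT=\Perf(Y)\langle b\rangle$ is the same as the corresponding category for $X\times\aff^r$. So $HH_*(\cT)$ is graded by weight.

\begin{lemma}\label{frob}
The map $\pi^*:HH_*(\cT)\to HH_*(\cD\langle b\rangle)$ kills all classes of positive weight.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{cy}(3), there are $x$ of weight $k>0$ and $\beta\in HH_*(\cD^{op})$ with $c=\langle\beta,\pi^*x\rangle\ne0$. This pairing is induced by the functor
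\[ f:\cD^{op}\otimes\cT\to\Perf(\cc),\qquad (E,P)\mapsto R\Gamma(\cHom_Y(E,O)\otimes P). \]

We first descend to a finitely generated ring $\Lambda\subset\cc$. Choose a model of $\cD$ as in Lemma \ref{spread}, a flat graded model of $Q$, and models of the \'etale map and of the point $b$. The category $D^b_{coh}(Y)$ is the filtered colimit of the categories of relatively perfect complexes on the models $Y_\Lambda$. Since $\cD$ is of finite type, the functor $\cHom_Y(-,O)$ descends, and hence so does $f$. After enlarging $\Lambda$, so do $x$ and $\beta$.

Now specialize $\Lambda$ to a number field in which $c\ne0$. We may thus assume that $\Lambda$ is a ring of integers with finitely many primes inverted. For $\Lambda$-linear categories, topological Hochschild homology then agrees rationally with Hochschild homology over $\Lambda$. So nonzero integer multiples of $x$ and $\beta$ lift to $THH$, the first in weight $k$. Replace them by these multiples and invert finitely many more primes, so that $c$ is a unit of $\Lambda=\pi_0THH(\Lambda)$.

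The complex $C_*(\cT/\Lambda)$ is the local cohomology at $b$ of the Hochschild complex of $Q_\Lambda[t_1,\dots,t_r]$. The homology groups of the latter are finitely generated graded modules. The local cohomology of such a module, with support in a homogeneous ideal containing all elements of positive weight, vanishes in large weights. So the connectivity of the weight $l$ part $C_*(\cT/\Lambda)_l$ tends to infinity with $l$. By Lemma \ref{spread}, for every large prime $p$ the complex
\[ C_*(\cD^{op}/\Lambda)\otimes_\Lambda C_*(\cT/\Lambda)_{pk} \]
has homology only in positive degrees. The $C_p$-equivariant pairing
\begin{equation}\label{null}
THH(\cD^{op})\otimes THH(\cT)_{pk}\to THH(\Lambda)\to\Lambda
\end{equation}
factors through this complex. Since $\Lambda$ is discrete, \eqref{null} is equivariantly null.

The cyclotomic Frobenius $\varphi:THH\to THH^{tC_p}$ is natural and multiplicative \cite{NS}. For a graded ring spectrum it maps $THH_k$ to $(THH_{pk})^{tC_p}$ \cite[\S3 and Appendix A]{AMMN}. This applies to $\cT$, which is generated by a graded Koszul complex. Hence the image of $c$ under the ring homomorphism
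\[ \Lambda\xrightarrow{\ \varphi\ }\pi_0THH(\Lambda)^{tC_p}\to\pi_0\Lambda^{tC_p}=\Lambda/p \]
is the pairing of $\varphi(\beta)$ and $\varphi(x)$ induced by \eqref{null}, which is zero. But $c$ is a unit and $\Lambda/p\ne0$ for large $p$, a contradiction.
\end{proof}

\begin{proposition}\label{lift}
After shrinking $Y$ around the generic point of $\Sigma$, the classes $1,\theta,\partial/\partial t_1,\dots,\partial/\partial t_r$ in the factor $HH^*(U)$ of $HH^*(\cD_U)$ extend to $HH^*(\cD)$.
\end{proposition}

\begin{proof}
The component of $\Omega_\cD$ in $HH_{d+r}(U)=H^0(U,\omega_U)$ is a generator. As $Y$ is normal, we can multiply $\Omega_\cD$ by a unit so that this component is $\Omega\wedge dt_1\wedge\dots\wedge dt_r$. Lemma \ref{cy}(2) then carries each of our classes to the pull-back of a class of weight $a$ on $(X-o)\times\aff^r$. The obstruction to extending it is its boundary
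\[ y\in M:=H_*R\Gamma_\Sigma C_*(\cD). \]
By naturality of the boundary map, $y=\pi^*x$ for a class $x$ of weight $a$ in the Hochschild homology of $X\times\aff^r$ with support in $o\times\aff^r$.

Suppose that $y$ is nonzero at the generic point of $\Sigma$. Write $M$ as the union of finitely generated submodules $M_1\subset M_2\subset\cdots$, with $M_1$ generated by $y$. By generic flatness, $M_1$ and all $M_{i+1}/M_i$ are flat over $\aff^r$ at a very general point $b\in\Sigma$. Translate the coordinates so that $t(b)=0$. By flatness the maps
\[ (M_1)_b/(t)\to M_b/(t)\xrightarrow{1/(t_1\cdots t_r)}H^r_{(t)}(M_b)=HH_*(\cD\langle b\rangle) \]
are injective. The first module is nonzero by Nakayama's lemma. So the class $x/(t_1\cdots t_r)\in HH_*(\cT)$, which has weight $a$, has nonzero image under $\pi^*$. This contradicts Lemma \ref{frob}.
\end{proof}

Let $\bar X=X\cup F$ be the projective cone. Then $\omega_{\bar X}\cong\cO(-(a+1)F)$, since $\Omega$ has a pole of order $a+1$ along $F$. The vector field $\theta$ extends to $\bar X$ and vanishes on $F$.

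The \emph{gluing} of a functor $\Phi:\cC\to\cF$ is the category generated by $\cC$ and $\cF$, with $\Hom(c,f)=\Hom(\Phi c,f)$ and $\Hom(f,c)=0$. It is smooth if $\cC$ and $\cF$ are. Its automorphisms preserving the two components are the automorphisms of the diagram $\Phi$. Every first order automorphism preserves the components.

The next proposition is the only result of this section that is used later.

\begin{proposition}\label{model}
Suppose that the variety $Y$ of Proposition \ref{test} has a strongly crepant categorical resolution. Then $\bar X$ has a strongly crepant categorical resolution $\cC$ with the following properties.
\begin{enumerate}
\item $\cC_{\bar X-o}=\Perf(\bar X-o)$, and $HH^0(\cC)$ is a local ring.
\item Let $\cG$ be the gluing of the restriction functor $\Phi:\cC\to\cF=\Perf(F)$. The class $\theta\in HH^1(\cG_{\bar X-o})$ extends to $HH^1(\cG)$.
\item For each monodromy operator $\gamma$, some finite cyclic group acts on the diagram $\Phi$ in such a way that a generator has trace $L(\gamma)$ on $HH_*(\cF)$.
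\end{enumerate}
\end{proposition}

\begin{proof}
We may shrink $Y$ around the generic point of $\Sigma$, as this does not change the monodromy group. Let $\cD$ be the given resolution and $K=\cc(\Sigma)$.

\emph{Step 1: passage to the normal cone.} Let $I$ be the ideal of $\Sigma$. Vector fields $\theta'$ with $\theta'(\cO_Y)\subset I$ and $(\theta'-1)I\subset I^2$ exist \'etale locally, and they form a torsor under a coherent sheaf. So one exists when $Y$ is affine. It acts on $I^k/I^{k+1}$ by $k$. Its eigenspaces therefore identify the complete local rings of $Y$ and of the normal cone $C$ at the generic point of $\Sigma$.

By Artin approximation \cite[Corollary 2.6]{Ar}, these two points have a common \'etale neighborhood with residue field $K$. So we may assume that $Y$ is affine and \'etale over $C$, and that $Y\to C$ is an isomorphism over $\Sigma$. We may also assume that there is a connected finite \'etale cover $\Sigma'\to\Sigma$, with \'etale coordinates $t_1,\dots,t_r$, over which the cone $C$ becomes $X\times\Sigma'$. Proposition \ref{lift} applies to $Y'=Y\times_\Sigma\Sigma'$.

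\emph{Step 2: removal of extra factors.} Let $U=Y-\Sigma$ and $Z=HH^0(\cD)$, a finite $\cO(Y)$-algebra. Let $J$ be the kernel of $Z\to HH^0(U)=\cO(Y)$, and let $\mathfrak p\supset J$ be the prime over the generic point of $\Sigma$. Over $Y'$, the extension $u$ of the class $1$ satisfies $u\equiv1$ modulo $J$, and $uJ$ is supported on $\Sigma'$. By faithful flatness $J_{\mathfrak p}$ has finite length, so it is nilpotent.

After shrinking $Y$, the set $\Spec Z/J$ is thus a connected component of $\Spec Z$. Replace $\cD$ by the corresponding direct factor. Then $J$ is nilpotent and supported on $\Sigma$. In particular the factor $\cD'$ of Lemma \ref{cy}(1) is zero, that is, $\cD_U=\Perf(U)$.

\emph{Step 3: compactification.} Let $\bar C\to\Sigma$ be the projective closure of $C$, an $\bar X$-bundle. Glue $\cD$ and $\Perf(\bar C-\Sigma)$ along $\Perf(U)$. The result $\fC$ is a categorical resolution of $\bar C$. Over $U$ the duality isomorphism of $\cD$ is an automorphism of $\cO_U$, hence a unit on $Y$. After dividing by this unit, it glues with the standard duality. So $\fC$ is strongly crepant.

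Let $\fG$ be the gluing of the restriction functor from $\fC$ to the divisor at infinity, and let $\fC',\fG'$ be the base changes to $\Sigma'$. The vector fields $\theta,\partial/\partial t_i$ define classes in $HH^1$ of $\fG'$ away from $o\times\Sigma'$. The obstructions to extending them lie in local cohomology along $o\times\Sigma'$. They vanish by excision and Proposition \ref{lift}. Moreover, by Step 2,
\begin{equation}\label{unit}
\begin{array}{c}\text{an endomorphism of the identity functor of $\fC'$ or $\fG'$}\\ \text{which equals $1$ away from $o\times\Sigma'$ is invertible.}\end{array}
\end{equation}

\emph{Step 4: smoothness over $\Sigma'$.} Put $P_i=\cc[t_1,\dots,t_i]$. We show by induction that $\fG'$ is smooth over $P_i$, and that $\theta$ and the $\partial/\partial t_l$ with $l>i$ extend to $HH^1(\fG'/P_i)$. The case $i=0$ is Step 3.

Let $\Delta$ be the diagonal bimodule over $P_{i+1}$. Let $\Delta'$ be the perfect bimodule over $P_{i+1}$ obtained from the diagonal over $P_i$ by restriction to the divisor $t_{i+1}\otimes1=1\otimes t_{i+1}$. There is a triangle
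\[ \Delta[1]\to\Delta'\to\Delta\xrightarrow{\ \kappa\ }\Delta[2], \]
where $\kappa$ is the Kodaira--Spencer class of $\partial/\partial t_{i+1}$. It gives an exact sequence of $HH^0(\fG'/P_{i+1})$-modules
\[ HH^1(\fG'/P_{i+1})\to HH^1(\fG'/P_i)\xrightarrow{\ \tau\ }HH^0(\fG'/P_{i+1})\xrightarrow{\ \kappa\ }HH^2(\fG'/P_{i+1}). \]
On vector fields $\tau$ is evaluation at $t_{i+1}$. So if $\xi'$ extends $\partial/\partial t_{i+1}$, then $\tau(\xi')$ is invertible by \eqref{unit}. Hence $\kappa=0$, and $\Delta$ is perfect as a summand of $\Delta'$.

If $\xi$ is one of the other extensions, then $\xi-\tau(\xi)\tau(\xi')^{-1}\xi'$ comes from $HH^1(\fG'/P_{i+1})$ and extends the same vector field. This completes the induction.

Thus $\fG'$ is smooth and proper over $\Sigma'$. Any of the coordinates can be taken last, so its Kodaira--Spencer map over $\Sigma'$ vanishes. Let $\cC$ and $\cG$ be the fibers of $\fC'$ and $\fG'$ at a general point $b\in\Sigma'$. Then $\cC$ is a strongly crepant categorical resolution of $\bar X$, and (2) holds. As $b$ is general, $HH^0(\cC)$ is the fiber of $HH^0(\fC'/\Sigma')$. It is local by \eqref{unit}, which proves (1).

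\emph{Step 5: isotriviality.} Let $\fm$ be the maximal ideal of $b$. Suppose that $\fG'$ is identified with the constant family $\cG$ over $\cO/\fm^k$. The obstruction to extending the identification to $\cO/\fm^{k+1}$ is a form $\psi$ of degree $k$ with coefficients in $HH^2(\cG)$. Apply base change along the map
\[ \cO/\fm^{k+1}\to(\cO/\fm^k)[\epsilon],\qquad f\mapsto f+\epsilon\,\partial f/\partial t_i. \]
It shows that $\partial\psi/\partial t_i\in HH^2(\cG)\otimes\cO/\fm^k$ is the restriction of a Kodaira--Spencer class. These classes vanish, so $\psi=0$. Hence the family is trivial to all orders at $b$.

Equivalences between the constant family and $\fG'$ which preserve the two components form an open substack of the moduli stack of perfect bimodules. By \cite{TV}, this stack has a smooth atlas which is locally of finite type over $\Sigma'$. Our compatible points over the rings $\cO/\fm^k$ lift to one affine chart, so that chart dominates $\Sigma'$. Therefore $\fG_{K'}\cong\cG\otimes K'$, compatibly with the components, for some finite Galois extension $K'/K$.

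\emph{Step 6: the group action.} By \cite{TV}, the classes of autoequivalences of a smooth and proper category form a group scheme locally of finite type. Let $\mathbf A$ be the open subgroup of the autoequivalences of $\cG$ which preserve the components. By Step 5 we get a Galois cocycle with values in $\mathbf A(K')$, and hence a homomorphism $\operatorname{Gal}(K'/K)\to\pi_0\mathbf A$.

By (H1) and (H2), the identity component of the autoequivalence group of $\cF$ acts trivially on $HH_*(\cF)$. So the resulting Galois representation on $HH_*(\cF)$ does not depend, up to conjugation, on how we trivialize the form of $\cF$ given by the divisor at infinity. A trivialization of the $F$-bundle itself shows that it is the monodromy representation. Thus some component of $\mathbf A$ of finite order acts on $HH_*(\cF)$ with trace $L(\gamma)$.

Let $h$ be a point of this component. The closure of the group generated by $h$ is a commutative algebraic group, and its identity component is divisible. So we can modify $h$ within its component to have finite order $n$.

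The space of autoequivalences of $\cG$ has $\pi_1=HH^0(\cG)^\times$, and its higher homotopy groups are complex vector spaces. Hence the only obstruction to a coherent action of $\langle h\rangle$ lies in $H^3(\zz/n,\pi_1)$. It is the product of an $n$-torsion class in $H^1$ with the generator of $H^2(\zz/n,\zz)$. That generator becomes divisible by $n$ after inflation to $\zz/n^2$. So $\zz/n^2$ acts on $\cG$ with generator $h$, which proves (3).
\end{proof}

\section{Nonexistence of a strongly crepant categorical resolution}\label{final}

\begin{proof}[Proof of Proposition \ref{test}]
Take $\Phi:\cC\to\cF$ and $\cG$ as in Proposition \ref{model}. The functors of (D3) are
\[ T=\cO(-F)\otimes-,\qquad T'=\cO_F(-F)[2]\otimes-. \]
By crepancy and Serre duality on $\bar X$, the Serre functor of $\cC$ is $\omega_{\bar X}[d]\otimes-$. So the functor
\[ \Theta=\Se\,T^{-a-1}[-d] \]
is isomorphic to the identity.

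Let $g$ be a first order automorphism of $\cG$ whose class $\xi$ restricts to zero in $HH^1(\cF)$. Then $T$, $T'$ and $\Theta$ are $g$-equivariant. Since $g$ is trivial on $\cF$, the equivariant structure of $T'$ is a scalar $1+\epsilon\,\nu(\xi)$. That of $\Theta\cong1$ is $1+\epsilon f$ with $f\in HH^0(\cC)$. Let $\mu(\xi)\in\cc$ be the residue of $f$ in this local ring. It does not depend on the isomorphism $\Theta\cong1$, because a derivation of a finite-dimensional commutative $\cc$-algebra takes values in the nilradical. The functions $\mu$ and $\nu$ are linear, and they are invariant under automorphisms of the diagram $\Phi$.

Take for $\xi$ an extension of $\theta$. Then $\mu$ and $\nu$ can be computed on $\bar X-o$, since $T$, $T'$ and the inverse dualizing bimodule $\Se^{-1}$ commute with localization. There $\Theta$ is given by the line bundle $\omega((a+1)F)$, whose generator $\Omega$ has weight $a$. The conormal bundle of $F$ has weight $-1$. So, after changing the sign of $\xi$ if necessary,
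\begin{equation}\label{weights}
\mu(\xi)=a,\qquad\nu(\xi)=-1.
\end{equation}

Let a finite cyclic group $G$ act on $\Phi$. Averaging $\xi$ over $G$ preserves \eqref{weights}. As $G$ has no higher cohomology with complex coefficients, we may then assume that $g$ commutes coherently with $G$. So $g$ and all the functors above pass to $\cC^G$ and $\cF^G$, and $\Se$ induces the Serre functor of $\cC^G$. We compute $\delta$ on these two categories.

By (D3) and (D2),
\[ \delta(T)=\delta(T')=-\chi(\cF^G). \]
The $G$-equivariant structures on the identity functor of $\cC$ are classified by $H^1(G,HH^0(\cC)^\times)=\Hom(G,\cc^*)$. So $\Theta^{|G|}$ is $G$-equivariantly isomorphic to the identity, and (D1) and (D2) give $\delta(\Theta)=a\chi(\cC^G)$. Theorem \ref{rigid} now yields
\[ 0=\delta(\Se)=\delta(\Theta)+(a+1)\delta(T)=a\,\chi(\cC^G)-(a+1)\,\chi(\cF^G). \]
This holds for all subgroups of $G$ as well. By \eqref{orb} and induction on $|G|$,
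\begin{equation}\label{char}
a\tr(s\,|\,HH_*(\cC))=(a+1)\tr(s\,|\,HH_*(\cF))\qquad\text{for all }s\in G.
\end{equation}

Apply \eqref{char} to the generator in Proposition \ref{model}(3). The trace on the left is an algebraic integer, so the rational number $(a+1)L(\gamma)/a$ is an integer. Hence $a$ divides $L(\gamma)$.
\end{proof}

It remains to describe $M_H(2w)$ near $[E_1\oplus E_2]$. In rank two this description goes back to O'Grady \cite{OG1}, and the involution below also appears in \cite[\S4]{CK}.

Put $w^2=2n\ge4$. Let $N$ be a connected component of $M^s_H(w)$. It is smooth of dimension $2n+2$. Let $\Sigma\subset M_H(2w)$ be the irreducible locus of the points $[E_1\oplus E_2]$ with $E_1\ne E_2$ in $N$. Let
\[ F=\Big\{(x,y)\in\pp^{2n-1}\times\pp^{2n-1}\ \Big|\ \sum x_iy_i=0\Big\},\qquad\cO_F(1)=\cO(1,1). \]
By adjunction, $a=2n-1$.

\begin{lemma}\label{slice}
Along $\Sigma$, the pair $(M_H(2w),\Sigma)$ is \'etale locally isomorphic to $(X\times\aff^{4n+4},o\times\aff^{4n+4})$. There is a monodromy operator $\gamma$ with $L(\gamma)=2n$.
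\end{lemma}

\begin{proof}
Let $E=E_1\oplus E_2$. The formal germ of $M_H(2w)$ at $[E]$ is the quotient, by $\operatorname{Aut}(E)/\cc^*\cong\cc^*$, of the zero scheme of an invariant Kuranishi map
\[ \Ext^1(E,E)\to\Ext^2(E,E)_0\cong\cc \]
whose quadratic part is the Yoneda square (see \cite{LS}). The spaces $\Ext^1(E_1,E_2)$ and $\Ext^1(E_2,E_1)$ are dual, of dimension $2n$, with weights $\pm1$. In dual coordinates the quadratic part is $\sum x_iy_i$.

By the equivariant Morse lemma with parameters, the Kuranishi map can be written as $\sum x_iy_i+k(t)$, where $t$ are coordinates on $\Ext^1(E_1,E_1)\oplus\Ext^1(E_2,E_2)$. Since $E_1$ and $E_2$ are unobstructed, $k=0$. The quotient of $\{\sum x_iy_i=0\}$ by $\cc^*$ is $X$, and $\Sigma$ corresponds to the singular locus. The first assertion now follows from Artin approximation.

The fiber of the projectivized normal cone at $[E]$ is the incidence variety in
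\[ \pp\Ext^1(E_1,E_2)\times\pp\Ext^1(E_2,E_1). \]
The complement of the diagonal in $N\times N$ is connected. A path in it from $(E_1,E_2)$ to $(E_2,E_1)$ gives a loop in $\Sigma$ whose monodromy $\gamma$ exchanges the two hyperplane classes. These classes generate $H^*(F,\qq)$, so $\gamma$ acts as the involution $(x,y)\mapsto(y,x)$ of $F$. The fixed locus of this involution is a smooth quadric in $\pp^{2n-1}$, whose Euler number is $2n$. Hence $L(\gamma)=2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a Zariski neighborhood of a point of $\Sigma$ has a strongly crepant categorical resolution. After shrinking it, Proposition \ref{test} and Lemma \ref{slice} show that $2n-1$ divides $2n$. This is impossible for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $w=(m/2)v_0$. Stable sheaves with Mukai vector $w$ exist \cite{KLS}, and $w^2\ge4$ unless $(m,v_0^2)=(2,2)$. So Theorem \ref{main} applies in all other cases. In that one case there is a symplectic resolution \cite{LS}. Finally, the derived category of any symplectic resolution is a strongly crepant categorical resolution \cite{Ku}.
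\end{proof}

\begin{remark}\label{odd}
For odd $m$, the two stable summands of a general singular point have different Mukai vectors. The monodromy cannot exchange them, and Proposition \ref{test} gives no obstruction. One would have to consider sums of three or more stable sheaves. The transversal singularity there is not isolated, and the compactification in Proposition \ref{model} is not available. We leave Question \ref{quest} open in this case.
\end{remark}

\end{document}
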